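\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Short proofs for path-monochromatic arborescences in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuster studied the order of the largest path-monochromatic arborescence of depth at most $\ell$
that is guaranteed in a $k$-edge colored tournament. We give a short proof of his theorem on the
extremal values of this parameter. Two explicit colorings, available for every number of vertices,
replace the iterated products and their random subtournaments, and one blow-up shows that the limit
exists. For $k\ge 3$ we obtain the exact value $\lfloor n/2\rfloor+1$. We also give short proofs of
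stronger forms of his theorems on random tournaments. In particular, the typical value for
$k=\ell=2$ is $(\frac34+o(1))n$.
\end{abstract}

\section{Introduction}

All paths and cycles in this paper are directed. An {\em arborescence} is an oriented tree in which
every vertex can be reached by a path from a specified root, and its {\em depth} is the maximum
length of such a path. When its edges are colored, it is {\em path-monochromatic} if no path in it
uses two colors. We say that $u$ {\em monochromatically dominates} $v$ if some monochromatic path
leads from $u$ to $v$. Landau \cite{landau} showed that in any tournament some vertex reaches all
others in at most two steps. Sands, Sauer, and Woodrow \cite{SSW} showed that in any $2$-edge colored
tournament some vertex monochromatically dominates all others, although the paths may have to be long.
For more colors, Bousquet, Lochet, and Thomass\'e \cite{BLT} showed that a bounded set of vertices
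does so jointly.

Yuster \cite{Y} asked what can be guaranteed when the depth is bounded, and we use his notation.
Let $k,\ell\ge 2$. For a tournament $T$, take the order of a largest path-monochromatic arborescence
of depth at most $\ell$, and let $f_T(k,\ell)$ be its minimum over all $k$-edge colorings of $T$.
Define $f_T(k)$ likewise, with no bound on the depth. The minima of these two parameters over
$n$-vertex tournaments are $f(k,\ell,n)$ and $f(k,n)$, and their values on a uniformly random
$n$-vertex tournament are $f^*(k,\ell,n)$ and $f^*(k,n)$. Finally, $f(k,\ell)$ and $f(k)$ denote the
limits of $f(k,\ell,n)/n$ and $f(k,n)/n$ as $n\to\infty$.

The two-color case is tied to the following conjecture, which we call CH. It is still open
(see \cite{GJK}).

\begin{conjecture}[Caccetta and H\"aggkvist \cite{CH}]
A digraph on $n$ vertices in which all out-degrees are at least $r\ge1$ contains a cycle with at most
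$\lceil n/r\rceil$ edges.
\end{conjecture}

Our main purpose is to give a simpler proof of the main theorem of \cite{Y}.

\begin{theorem}[Yuster \cite{Y}]\label{t:1}
$ $\\
(i) The limit $f(2,2)$ exists, and $\sqrt7-2\le f(2,2)\le\frac23$.\\
(ii) If CH holds, then for every $\ell\ge2$ the limit $f(2,\ell)$ exists and is $\frac{\ell}{\ell+1}$.\\
(iii) For every $k\ge3$ the limit $f(k)$ exists and is $\frac12$.
\end{theorem}

In \cite{Y}, the upper bounds and the existence of $f(2,2)$ come from three inductions on
lexicographic powers. Each is followed by a concentration argument for a random subtournament, to
cover the orders that are not powers. Here the upper bounds come from two colorings of the tournament
on $[n]$ in which short edges point forward and long edges point backward, and the limit comes from
one blow-up. These steps use neither induction nor probability, and they show that
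$f(k,n)=\lfloor n/2\rfloor+1$ for all $k\ge3$ and all $n$. For the lower bounds we keep the short
reduction to CH from \cite{Y}. As there, the constant $\sqrt7-2=0.645\ldots$ comes from a theorem of
Shen \cite{shen}.

We also supply a step that is absent from \cite{Y}. The lower bound in (ii) is proved there by
finding a vertex that monochromatically dominates many others along short paths. For $\ell=2$ these
vertices form a path-monochromatic arborescence, but for $\ell\ge3$ they need not. A red path and a
blue path from the root may both have to pass through one vertex, which can have only one parent.
Lemma \ref{l:tree} shows that the two extremal problems differ by only $o(n)$. It also shows, without
CH, that $f(k,\ell)$ always exists. In Theorem \ref{t:1} it is needed only for this additional step.

\vspace*{3mm}
We next turn to random tournaments, writing whp for ``with probability tending to $1$''.
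The two remaining theorems of \cite{Y} also have short proofs, which give stronger bounds.

\begin{theorem}\label{t:2}
Let $k\ge3$ and $N_k=\binom{k-1}{\lfloor (k-1)/2\rfloor}$. Whp,
$$
\frac12+\frac{1}{k2^{k+2}}-o(1)\le\frac{f^*(k,2,n)}{n}\le\frac{f^*(k,n)}{n}\le\frac12+\frac{1}{2N_k}+o(1)\;.
$$
\end{theorem}

A lower bound of the same order is proved in \cite{Y}. The upper bound there has $D_k$ in place of
$2N_k$, where $(D_3,D_4,D_5)=(4,6,8)$ and $D_{k+3}=3D_k$. Since $(2N_3,2N_4,2N_5)=(4,6,12)$ and
$N_{k+1}\ge\frac32N_k$, Theorem \ref{t:2} implies that bound and improves it for $k\ge5$.
It also determines the excess over $\frac12$ to be $2^{-k}$, up to a factor polynomial in $k$.

For two colors, it is proved in \cite{Y} that whp $f^*(2,2,n)/n$ lies between $\frac{49}{72}-o(1)$
and $\frac34+o(1)$. The lower bound there uses the Frankl--R\"odl theorem on hypergraph matchings and
a computer search through the tournaments on nine vertices. We use neither, and we close the gap.

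\begin{theorem}\label{t:3}
Whp, $f^*(2,2,n)=(\frac34+o(1))n$.
\end{theorem}

It remains open whether CH can be removed from Theorem \ref{t:1} (ii). We also do not address the
conjecture in \cite{Y} that $f^*(2,3,n)=n$ whp.

Section \ref{sec:ext} contains the proof of Theorem \ref{t:1}, and Section \ref{sec:random} contains
the proofs of Theorems \ref{t:2} and \ref{t:3}.

\section{Bounded depth arborescences in arbitrary tournaments}\label{sec:ext}

Fix $\ell$. In an edge-colored tournament, a vertex $u$ {\em misses} a vertex $v\ne u$ if no
monochromatic path of length at most $\ell$ leads from $u$ to $v$. In that case $v$ is an in-neighbor
of $u$. Let $m(k,\ell,n)$ be the largest $m$ for which some $k$-edge colored $n$-vertex tournament
has every vertex missing at least $m$ vertices. Then
\begin{equation}\label{e:miss}
f(k,\ell,n)\le n-m(k,\ell,n)\,,\qquad\text{with equality for }\ell=2\,.
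\end{equation}
Indeed, a path-monochromatic arborescence of depth at most $\ell$ contains no vertex missed by its
root. For $\ell=2$, the vertices not missed by $u$ do form such an arborescence: take all edges
leaving $u$, and attach each remaining vertex that $u$ does not miss by the second edge of a
monochromatic path from $u$.

Let $T_{n,d}$ be the tournament on $[n]$ in which the edge between $i<j$ is directed from $i$ to $j$
if $j-i\le d$, and from $j$ to $i$ otherwise. Both of our constructions are colorings of $T_{n,d}$.
For $d=1$, the first is the example of \cite{SSW} whose powers are taken in \cite{Y}.

\begin{lemma}\label{l:two}
$m(2,\ell,n)\ge\lfloor\frac{n-1}{\ell+1}\rfloor$.
\end{lemma}
\begin{proof}
Let $d=\lfloor\frac{n-1}{\ell+1}\rfloor$. Color the forward edges of $T_{n,d}$ red and the backward
edges blue. A red edge moves up by at most $d$, and a blue edge moves down by more than $d$.
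So $i$ misses every vertex $j$ with $i-d\le j<i$ and every vertex $j>i+\ell d$. If $i>d$, the first
range has $d$ vertices. If $i\le d$, the two ranges have $(i-1)+(n-i-\ell d)\ge d$ vertices in total.
\end{proof}

\begin{lemma}\label{l:three}
If $k\ge3$, then $f(k,\ell,n)=f(k,n)=\lfloor n/2\rfloor+1$.
\end{lemma}
\begin{proof}
Let $d=\lfloor n/2\rfloor$. Every $n$-vertex tournament has a vertex of out-degree at least $d$, and
the star at this vertex gives the lower bound. For the upper bound take $T_{n,d}$. The out-neighbors
of $i$ are among $i+1,\ldots,i+d$ modulo $n$, so all out-degrees are at most $d$. Each of the halves
$L=\{1,\ldots,d\}$ and $H=\{d+1,\ldots,n\}$ contains only forward edges, so it is transitive.
Color the edges from $L$ to $H$ red, those from $H$ to $L$ blue, and those inside the halves green.
A monochromatic path with two or more edges is green, so it stays inside a transitive half.
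Hence a vertex monochromatically dominates no vertices other than its out-neighbors.
\end{proof}

\begin{lemma}\label{l:limit}
As $n\to\infty$, the ratio $m(k,\ell,n)/n$ tends to $\mu(k,\ell):=\sup_q m(k,\ell,q)/q$.
\end{lemma}
\begin{proof}
Let $n\ge q$ and let $Q$ be a colored tournament attaining $m(k,\ell,q)$. Replace each vertex of $Q$
by at least $\lfloor n/q\rfloor$ copies, $n$ in all. Edges between copies of distinct vertices inherit
their direction and color from $Q$, and the other edges are arbitrary. A monochromatic path projects
to a monochromatic walk in $Q$ that is no longer. So if $u$ misses $v$, then each copy of $u$ misses
each copy of $v$. Thus $m(k,\ell,n)\ge\lfloor n/q\rfloor m(k,\ell,q)$, and
$\liminf_n m(k,\ell,n)/n\ge m(k,\ell,q)/q$ for every $q$.
\end{proof}

Shen \cite{shen} proved that an $n$-vertex oriented graph with minimum out-degree at least
$(3-\sqrt7)n$ contains a cycle of length $3$. The next lemma is from \cite{Y}. We include its proof,
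together with the standard argument for the theorem of \cite{SSW} on which it rests.

\begin{lemma}\label{l:ch}
We have $m(2,2,n)<(3-\sqrt7)n$. If CH holds, then $m(2,\ell,n)<\frac{n}{\ell+1}$.
\end{lemma}
\begin{proof}
Given a red-blue colored tournament $T$, let $F$ be the oriented graph of pairs $(u,v)$ such that $u$
misses $v$. By Shen's theorem and by CH, respectively, it suffices to show that $F$ has no cycle of
length at most $\ell+1$.

Suppose that $X$ is the vertex set of such a cycle. Paths in $T[X]$ have length at most $\ell$, so
there is a cyclic sequence $v_1,\ldots,v_q$ of distinct vertices of $X$ such that $T[X]$ has no
monochromatic path from any $v_i$ to $v_{i+1}$. Take a shortest such sequence. The pairs
$(v_{i+1},v_i)$ are edges of $T$, so $q\ge3$, and they cannot all have one color. Hence for some $i$
the edge $(v_{i+2},v_{i+1})$ is red and the edge $(v_{i+1},v_i)$ is blue. By minimality, $T[X]$ has a
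monochromatic path from $v_i$ to $v_{i+2}$. If it is red, we get a red walk from $v_i$ to $v_{i+1}$.
If it is blue, we get a blue walk from $v_{i+1}$ to $v_{i+2}$. Both are impossible.
\end{proof}

These four lemmas prove Theorem \ref{t:1} if, as in \cite{Y}, one counts the vertices dominated by
the root. The next lemma is the additional step that passes to arborescences when $\ell\ge3$.
We use Hoeffding's inequality \cite{hoeffding}: let $X$ be a sum of $N$ independent
$\{0,1\}$-valued variables, or the number of marked elements in a uniformly random $N$-subset of a
finite set. Then for $t\ge0$, each of the events $X\ge{\mathbb E}X+t$ and $X\le{\mathbb E}X-t$ has
probability at most $e^{-2t^2/N}$.

\begin{lemma}\label{l:tree}
The limit $f(k,\ell)$ exists and is $1-\mu(k,\ell)$.
\end{lemma}
\begin{proof}
Write $\mu=\mu(k,\ell)$ and $f(k,\ell,n)=(1-\gamma)n$, and let $T$ be a colored tournament attaining
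$f(k,\ell,n)$. By \eqref{e:miss} and Lemma \ref{l:limit}, it suffices to show that
$\gamma\le\mu+2\varepsilon$ for each fixed $\varepsilon>0$ and all large $n$.

For each vertex $u$ we grow an arborescence $A_u$, starting with all edges that leave $u$. Call a
vertex of $A_u$ {\em inner} if it is neither the root nor a leaf. Suppose that a monochromatic path
$P$ from $u$, of length between $1$ and $\ell-1$, avoids the inner vertices and can be extended by an
edge of its color to at least $\sqrt n$ different vertices outside $A_u$. Then delete the leaves of
$A_u$ that lie on $P$, and add $P$ and the extending edges. The result is again a path-monochromatic
arborescence of depth at most $\ell$. It loses no vertex, and it gains at least $\sqrt n$ vertices
and fewer than $\ell$ inner vertices. Repeat until there is no such $P$. There are at most $\sqrt n$
steps, so the final $A_u$ has at most $\ell\sqrt n$ inner vertices.

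Call a monochromatic path of length $j\le\ell$ {\em bad} if it starts at some $u$ and ends outside
$A_u$. Then $j\ge2$, and either the path passes through an inner vertex of $A_u$, or its last vertex
is one of fewer than $\sqrt n$ possibilities given the others. So there are $O(n^{j+1/2})$ bad paths
of length $j$.

Fix an integer $s>1+1/\varepsilon$ with $se^{-2\varepsilon^2(s-1)}<\frac12$, and let $S$ be a
uniformly random set of $s$ vertices. A given path of length $j$ lies in $S$ with probability at most
$(s/n)^{j+1}$, so with probability $1-o(1)$ no bad path lies in $S$. Each $A_u$ omits at least
$\gamma n$ vertices. So by Hoeffding's inequality, with probability more than $\frac12$, for every
$u\in S$ at least $(\gamma-\varepsilon)(s-1)$ vertices of $S$ lie outside $A_u$. If $S$ has both
properties, then $u$ misses all these vertices in $T[S]$. Hence
$(\gamma-\varepsilon)(s-1)\le m(k,\ell,s)\le\mu s$, which gives $\gamma\le\mu+2\varepsilon$.
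\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Lemmas \ref{l:two}, \ref{l:limit} and \ref{l:ch} give $\frac13\le\mu(2,2)\le3-\sqrt7$ and, under CH,
$\mu(2,\ell)=\frac1{\ell+1}$. Now (i) follows from \eqref{e:miss} and (ii) from Lemma \ref{l:tree}.
Part (iii) is contained in Lemma \ref{l:three}.
\end{proof}

\section{Arborescences in random tournaments}\label{sec:random}

Throughout this section $T$ is a uniformly random tournament on $V=[n]$, and ``misses'' refers to
$\ell=2$. We begin with the upper bounds. For $k\ge3$ we use the antichain coloring known from arc
colorings of digraphs \cite{HE}. For $k=2$ we use the coloring from \cite{Y}.

\begin{proof}[Proof of the upper bounds in Theorems \ref{t:2} and \ref{t:3}]
Fix a partition of $V$ into a constant number $N$ of parts, as equal as possible. By Hoeffding's
inequality, whp every vertex has $(\frac12+o(1))n/N$ out-neighbors in each part.

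For $k\ge3$ take $N=N_k$ and index the parts $V_I$ by the $\lfloor(k-1)/2\rfloor$-subsets $I$ of
$[k-1]$. Give each edge from $V_I$ to $V_J$, where $I\ne J$, a color from $I\setminus J$. Give the
edges inside the parts color $k$. A color $c<k$ enters $V_J$ only if $c\notin J$, and leaves it only
if $c\in J$. So every monochromatic path with two or more edges stays inside one part. A vertex thus
monochromatically dominates only its out-neighbors and vertices of its own part, at most
$(\frac12+\frac1{2N}+o(1))n$ vertices in all.

For $k=2$ take $N=2$. Color the edges between the parts red and the others blue. Every monochromatic
path of length $2$ ends in the part where it starts. So each vertex misses its $(\frac14+o(1))n$
in-neighbors in the other part.
\end{proof}

The lower bounds use only one property of $T$. For sets $A,B\subseteq V$, not necessarily disjoint,
let $e(A,B)$ be the number of edges with tail in $A$ and head in $B$.

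\begin{lemma}\label{l:disc}
Whp, all $A,B\subseteq V$ satisfy $\left|e(A,B)-\frac12|A||B|\right|\le2\sqrt{n|A||B|}$.
\end{lemma}
\begin{proof}
For nonempty $A$ and $B$, the variable $e(A,B)$ is a sum of at most $|A||B|$ independent indicators,
and its mean is $\frac12(|A||B|-|A\cap B|)$. It deviates from its mean by more than $\sqrt{n|A||B|}$
with probability at most $2e^{-2n}$. There are $4^n=o(e^{2n})$ pairs $A,B$, and
$|A\cap B|\le\sqrt{|A||B|}$.
\end{proof}

From now on, let $T$ have this property and fix any coloring of its edges. Let $m$ be the least
number of vertices missed by a vertex. As explained after \eqref{e:miss}, $T$ has a path-monochromatic
arborescence of depth at most $2$ with $n-m$ vertices, so our task is to bound $m$ from above.
For $U\subseteq V$, let $Z(U)$ be the set of vertices missed by at least one member of $U$.
The key observation is that already for $U$ of large constant size, $Z(U)$ has almost $2m$ vertices.

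\begin{lemma}\label{l:double}
If $U\ne\emptyset$, then $|Z(U)|\ge2m-4n/\sqrt{|U|}$. If every member of $U$ sends an edge of color
$c$ to a vertex $w$, then $w$ sends no edge of color $c$ to $Z(U)$.
\end{lemma}
\begin{proof}
A vertex misses only in-neighbors, so
$m|U|\le e(Z(U),U)\le\frac12|Z(U)||U|+2n\sqrt{|U|}$. For the second statement, if $(w,z)$ has color
$c$, then no member of $U$ misses $z$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:2}]
We group the vertices by signature, as in \cite{Y}. The signature of $w$ is the set of colors that
appear on at least $\sqrt n$ edges entering $w$. By Lemma \ref{l:double}, each color in the signature
appears on at most $n-2m+4n^{3/4}$ edges leaving $w$. Note that $n-2m\ge0$, as $m$ is at most the
minimum in-degree.

Some set $W$ of at least $n/2^k$ vertices has a common signature. Charge each edge of $T[W]$ to its
tail if its color is in this signature, and to its head otherwise. Every vertex is charged at most
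$k(n-2m)+o(n)$ times, while the average charge is $(|W|-1)/2$. Hence $n-2m\ge n/(k2^{k+1})-o(n)$,
that is, $n-m\ge\frac n2+n/(k2^{k+2})-o(n)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:3}]
Fix $0<\varepsilon<\frac14$, let $n$ be large, and suppose that $m\ge(\frac14+\varepsilon)n$.
Put $s=\lceil16/\varepsilon^2\rceil$, $\eta=\frac12\cdot 6^{-s}$ and $\delta=\varepsilon\eta^2$.
Call a set {\em large} if it has at least $\delta n$ vertices. By Lemma \ref{l:disc},
\begin{equation}\label{e:third}
e(A,B)\ge\tfrac13|A||B|\qquad\text{for all large $A$ and $B$.}
\end{equation}

{\em Claim. For all large $A$ and $B$ there are a color $c$ that appears on an edge from $A$ to $B$,
a set $B'\subseteq B$ with $|B'|\ge\eta|B|$, and a set $Z$ with $|Z|\ge(\frac12+\varepsilon)n$, such
that no edge from $B'$ to $Z$ has color $c$.}

\medskip
We use the averaging argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. By \eqref{e:third},
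some color $c$ appears on at least $|A||B|/6$ edges from $A$ to $B$. Let $d(b)$ be the number of these
edges that enter $b$. For a uniformly random $s$-subset $U$ of $A$, let $B'$ consist of the vertices
of $B$ that receive an edge of color $c$ from every member of $U$. By convexity,
$$
{\mathbb E}|B'|=\sum_{b\in B}\binom{d(b)}{s}\Big/\binom{|A|}{s}
\ge\sum_{b\in B}\left(\Big(\frac{d(b)}{|A|}\Big)^s-\frac{s^2}{|A|}\right)\ge(6^{-s}-o(1))|B|\;.
$$
So $|B'|\ge\eta|B|$ for some $U$. By Lemma \ref{l:double}, the set $Z=Z(U)$ has the required
properties. This proves the claim.

We apply the claim four times, and denote the sets $B',Z$ from step $i$ by $B_i,Z_i$. Any two of the
$Z_i$ share at least $2\varepsilon n$ vertices, so by the choice of $\delta$ all sets below are large.
\begin{enumerate}
\item Apply it to $(V,V)$. By symmetry the color is red. So no red edge goes from $B_1$ to $Z_1$.
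\item Apply it to $(B_1,Z_1)$. By step 1 the color is blue. So no blue edge goes from $B_2$ to $Z_2$.
\item Apply it to $(B_1,Z_1\cap Z_2)$. By step 1 the color is blue. So $B_3\subseteq Z_2$, and no blue
edge goes from $B_3$ to $Z_3$.
\item Apply it to $(B_2,B_3)$. By step 2 the color is red. So $B_4\subseteq B_3$, and no red edge goes
from $B_4$ to $Z_4$.
\end{enumerate}
Now no edge of either color goes from $B_4$ to $Z_3\cap Z_4$, contrary to \eqref{e:third}.
Therefore $n-m>(\frac34-\varepsilon)n$ for every $2$-edge coloring of $T$.
\end{proof}

\end{document}
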